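\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{\textbf{The law of the iterated logarithm under uniform Wasserstein bounds: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the general law of the iterated logarithm of Azmoodeh, Peccati and Poly, using only part of their assumptions. The upper bound comes from a single moment of order $2\log\log n$ and an elementary induction. The lower bound comes from the fact that the largest coordinate of a vector is a Lipschitz function. As an application, we recover the exact law for the critical Hermite variations of fractional Brownian motion.
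\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The purpose of this paper is to simplify the proof of a theorem of Azmoodeh, Peccati and Poly \cite[Theorem 2.1]{APP}. That theorem gives an exact law of the iterated logarithm (LIL) for any random sequence whose normalized increments are close to Gaussian in Wasserstein distance, at a logarithmic rate, both individually and jointly along sparse grids.

The original argument turns the Wasserstein bounds into estimates on tail probabilities and on probabilities of rectangles. This conversion can be avoided. The distance $W_p$ directly controls the $L^p$ norm, which suffices for the upper bound. The distance $W_1$ directly controls the largest coordinate of a vector, which suffices for the lower bound. The whole proof is in Sections \ref{s:prel} and \ref{s:proof}. Beyond elementary probability, it quotes only the uniform convergence theorem for regularly varying functions.

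\subsection{Motivation: Hermite variations and earlier proofs}

Let $B^H$ be a standard fractional Brownian motion, let $Z_k=B^H_k-B^H_{k-1}$, and let $H_r$ be the monic Hermite polynomial of degree $r\ge2$. The sums $\sum_{k\le n}H_r(Z_k)$ have three regimes.
\begin{itemize}
\item[(a)] For $H<1-\frac1{2r}$ the limit law is Gaussian, and the LIL follows from the work of Arcones \cite{Arc}.
\item[(b)] For $H>1-\frac1{2r}$ the limit law is not Gaussian, and the LIL is due to Mori and Oodaira \cite{MO}. See \cite{Mol} for a recent weighted version.
\item[(c)] For $H=1-\frac1{2r}$ the limit law is Gaussian, but is approached at a logarithmic rate. The criterion of \cite{APP} was designed for this case.
\end{itemize}
We know of no proof of the criterion other than the original one. (The recent criterion of Kawada \cite{Kaw} has different hypotheses, including a coupling with independent variables.) The two halves of our proof compare with earlier work as follows.

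\medskip

\noindent\emph{Upper bound.} In \cite{APP}, two families of tail estimates are established and passed to a criterion of Lai and Stout \cite[Lemma 1]{LS}, which supplies the control of maxima. We replace both steps by Lemma \ref{l:max}, an $L^p$ maximal inequality whose constant tends to $1$ as $p\to\infty$. Its proof is the classical splitting induction of M\'oricz \cite{Mor}, with the cut placed near the right endpoint. Maximal inequalities that lose arbitrarily little in the exponent of a tail bound appear in M\'oricz, Serfling and Stout \cite{MSS} and in Kevei and Mason \cite{KM}. Our lemma is a moment version of that idea.

\medskip

\noindent\emph{Lower bound.} The key tool in \cite{APP} is the inequality $d_{\rm K}\le 3\log^{1/4}(d+1)\sqrt{W_1}$ between the Kolmogorov and Wasserstein distances to the standard Gaussian law on $\mathbb{R}^d$. It is proved by an anti-concentration estimate, and then used to bound the probability that a long run of increments contains no large one. We keep from \cite{APP} the use of a finite run of increments, together with the classical step of discarding their left endpoints. However, we need only the first-order size of the largest increment, so that neither anti-concentration nor the Kolmogorov distance enters. Comparing a maximum with its Gaussian counterpart is a familiar device in other problems; see e.g.\ \cite{NPV}.

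\subsection{Remark on notation}

We write $\|U\|_p=\E[|U|^p]^{1/p}$. The variables $G,G_1,G_2,\dots$ are independent standard Gaussians, and $\mathbf{G}_d=(G_1,\dots,G_d)$. For $\theta\ge1$, $W_\theta(\mathbf U,\mathbf V)$ is the infimum of $\E[|\mathbf U-\mathbf V|^\theta]^{1/\theta}$ over all couplings of the two laws, where $|\cdot|$ is the Euclidean norm. The Kolmogorov distance $d_{\rm K}$ is the uniform distance between distribution functions. Slowly varying functions are positive and measurable, as in \cite{BGT}. The value of the constant $C$ may change between occurrences. Results of \cite{APP} are numbered as in the arXiv text.

\subsection{Plan}

The results are stated in Section \ref{s:main}, and two preliminary facts are given in Section \ref{s:prel}. Section \ref{s:proof} proves the general LIL. Section \ref{s:appl}, which is not needed for that proof, treats case (c).

\section{Statement of the main results}\label{s:main}

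\subsection{A general law of the iterated logarithm}

Let $X=\{X_n:n\ge0\}$ be centered real random variables with $X_0=0$. Let $g$ be a positive function on the positive integers such that
\begin{equation}\label{e:g}
g(n)\sim n^aL(n)\quad\text{for some $a\in(0,1]$ and some slowly varying $L$.}
\end{equation}
Put $\psi(n)=g(n)\sqrt{2\log\log n}$ for $n\ge3$, and $\psi(1)=\psi(2)=1$. For $i\ge0$ and $n\ge1$, set
\[
\Delta_{i,n}=\frac{X_{i+n}-X_i}{g(n)}.
\]
Given $q>1$, $\alpha>0$ and integers $m,d\ge1$, define
\[
n_i=\big\lfloor q^{(m+i)^{1+\alpha}}\big\rfloor,\qquad
Y_i=\frac{X_{n_{2i}}-X_{n_{2i-1}}}{g(n_{2i}-n_{2i-1})},\qquad
\mathbf Y_{m,d}=(Y_1,\dots,Y_d).
\]
Both $n_i$ and $Y_i$ depend on $m$. Only large values of $m$ will matter, and for these the $n_i$ are strictly increasing. The assumptions of \cite{APP} are the following.

\begin{itemize}
\item[\bf(A1)] Relation \eqref{e:g} holds, and $|\E[\Delta_{i,n}^2]-1|\le C/(1+\log n)$ for all $i,n$.
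\item[\bf(A2)] $\limsup_{i\to\infty}\E[(X_{i+n}-X_i)^{2p}]<\infty$ for all integers $n,p\ge1$.
\item[\bf(A3)] There are $C,\lambda>0$ such that, for all $i,n$ and $\theta\ge1$,
\[
W_\theta(\Delta_{i,n},G)\le\frac{C\,w(\theta)\,\theta^\lambda}{1+\log n},
\qquad d_{\rm K}(\Delta_{i,n},G)\le\frac{C}{1+\log n},
\]
where $w(1)=1$ and $w(\theta)=\sqrt{\theta-1}$ for $\theta>1$.
\item[\bf(A4)] There is $q>1$ such that, for every $\alpha>0$ and all $m,d$,
\[
W_1(\mathbf Y_{m,d},\mathbf G_d)\le\frac{C_{\alpha,q}\,d}{1+\log(n_2-n_1)}.
\]
\end{itemize}

We shall use two consequences of these assumptions. First, (A3) and Minkowski's inequality give, with $\kappa=\lambda+\frac12$,
\begin{equation}\tag{M}\label{e:M}
\|\Delta_{i,n}\|_p\le\|G\|_p+\frac{Cp^\kappa}{1+\log n}
\qquad\text{for all $i,n$ and all even $p\ge2$.}
\end{equation}
Second, consecutive exponents $(m+i)^{1+\alpha}$ differ by at least $m^\alpha$. Hence, as $m\to\infty$ and uniformly in $1\le i\le m$,
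\begin{equation}\label{e:grid}
n_{2i-1}/n_{2i}\to0\qquad\text{and}\qquad\log n_{2i}\asymp m^{1+\alpha}.
\end{equation}
For $d=m$ the bound in (A4) is therefore $O(m^{-\alpha})$. Thus, for some $q>1$ and every $\alpha>0$,
\begin{equation}\tag{W}\label{e:W}
\lim_{m\to\infty}W_1(\mathbf Y_{m,m},\mathbf G_m)=0.
\end{equation}

The first assertion below is \cite[Theorem 2.1]{APP}.

\begin{thm}\label{t:main}
If $X$ satisfies {\rm(A1)--(A4)}, then almost surely
\[
\limsup_{n\to\infty}\frac{X_n}{\sqrt{2g^2(n)\log\log n}}=1,
\qquad
\liminf_{n\to\infty}\frac{X_n}{\sqrt{2g^2(n)\log\log n}}=-1.
\]
The same conclusion holds if one assumes only \eqref{e:g}, \eqref{e:M} for some $C,\kappa>0$, and \eqref{e:W}.
\end{thm}

\begin{rmk}
Since $W_1\le W_\theta$ and $w(\theta)\to0$ as $\theta\downarrow1$, a literal reading of (A3) forces each $\Delta_{i,n}$ to be Gaussian. This is clearly unintended, and we make no use of it: \eqref{e:M} involves only even integers $\theta$.
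\end{rmk}

\subsection{LIL in the critical regime}

The main application in \cite{APP} is the following statement.

\begin{thm}\label{t:crit}
Let $r\ge2$, $H=1-\frac1{2r}$ and $X_n=\sum_{k=1}^nH_r(Z_k)$. Then almost surely, for either sign,
\[
\limsup_{n\to\infty}\frac{\pm X_n}{\sqrt{2n\log n\,\log\log n}}=\sigma,
\qquad
\sigma=\sqrt{2\,r!\Big(1-\frac1r\Big)^r\Big(1-\frac1{2r}\Big)^r}.
\]
\end{thm}

The constant displayed in \cite[Theorem 2.4]{APP} is $\sigma^2$. The variance computation \eqref{e:var} shows that the square root is needed.

\section{Preliminaries}\label{s:prel}

\subsection{Regular variation}

Let $f$ be a positive sequence with $f(n)\sim n^\beta\tilde L(n)$, where $\beta>0$ and $\tilde L$ is slowly varying. The uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, applied to $x\mapsto f(\lceil x\rceil)$, gives
\begin{equation}\label{e:rv}
\lim_{N\to\infty}\ \max_{1\le n\le N}\Big|\frac{f(n)}{f(N)}-\Big(\frac nN\Big)^\beta\Big|=0.
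\end{equation}
In particular, $f(n)\le(1+o(1))f(N)$ uniformly in $n\le N$. Both $g$ and $\psi$ satisfy \eqref{e:rv} with $\beta=a$.

\subsection{A maximal inequality with constant close to one}

\begin{lma}\label{l:max}
Given $b>0$ and $K>1$, there is $p_0=p_0(b,K)\ge1$ with the following property. If $p\ge p_0$, $A>0$ and the random variables $S_0,\dots,S_N$ satisfy $\|S_j-S_i\|_p\le A(j-i)^b$ for all $i<j$, then
\[
\Big\|\max_{0\le n\le N}|S_n-S_0|\Big\|_p\le KAN^b.
\]
\end{lma}

\begin{proof}
Choose $t\in(0,1)$ so close to $1$ that $u:=K^{-1}+(1-t)^b<1$, and then $p_0\ge1$ so large that $t^{bp_0}+u^{p_0}\le1$. We argue by induction on $N$, the case $N=0$ being trivial. For $N\ge1$ put $k=\lceil tN\rceil$. The maximum in the statement is at most the larger of
\[
U=\max_{0\le n<k}|S_n-S_0|
\qquad\text{and}\qquad
V=|S_k-S_0|+\max_{k\le n\le N}|S_n-S_k|.
\]
Since $k-1\le tN$ and $N-k\le(1-t)N$, the induction hypothesis gives
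\[
\|U\|_p\le t^bKAN^b,\qquad
\|V\|_p\le AN^b+(1-t)^bKAN^b=uKAN^b.
\]
Hence $\E[\max(U,V)^p]\le\E[U^p]+\E[V^p]\le(t^{bp}+u^p)(KAN^b)^p\le(KAN^b)^p$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We assume only \eqref{e:g}, \eqref{e:M} and \eqref{e:W}. These conditions also hold for $-X$, so it is enough to treat the $\limsup$.

\subsection{Proof of the upper bound}

Let $b=a/2$ and $p=2\lceil\log\log N\rceil$, with $N\to\infty$. Use \eqref{e:M}, and then apply \eqref{e:rv} to $n^{-b}g(n)$ and to $n^{-b}g(n)/(1+\log n)$. Uniformly in $i\ge0$ and $1\le n\le N$, this gives
\begin{align*}
\|X_{i+n}-X_i\|_p
&\le(1+o(1))\Big(\frac nN\Big)^b g(N)\Big(\|G\|_p+\frac{Cp^\kappa}{1+\log N}\Big)\\
&=(1+o(1))\Big(\frac nN\Big)^b\,\frac{\psi(N)}{\sqrt e},
\end{align*}
because $\|G\|_p=((p-1)!!)^{1/p}\sim\sqrt{p/e}$ by Stirling's formula. Since $p\to\infty$ and $K>1$ is arbitrary in Lemma \ref{l:max}, the maximum $M_N=\max_{n\le N}|X_n|$ satisfies
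\[
\|M_N\|_p\le(1+o(1))\,\psi(N)/\sqrt e.
\]
Fix $c>1$. For large $N$, Markov's inequality yields
\[
\P\big(M_N>c^2\psi(N)\big)\le(c\sqrt e)^{-p}\le(\log N)^{-1-2\log c}.
\]
This is summable along $N_k=\lceil c^k\rceil$. By the Borel--Cantelli lemma, almost surely $M_{N_k}\le c^2\psi(N_k)$ for all large $k$. For $N_{k-1}<n\le N_k$ we have $|X_n|\le M_{N_k}$, and $\psi(N_k)\le(c^a+o(1))\psi(n)$ by \eqref{e:rv}. Letting $c\downarrow1$ along a sequence, we obtain
\begin{equation}\label{e:upper}
\limsup_{n\to\infty}\frac{|X_n|}{\psi(n)}\le1\quad\text{a.s.}
\end{equation}

\subsection{Proof of the lower bound}

Fix $\alpha>0$ and let $m\to\infty$. Since $\log\P(G>x)\sim-x^2/2$ as $x\to\infty$, we have for every $c>0$
\[
\P\Big(\max_{i\le m}G_i\le c\sqrt{2\log m}\Big)=\big(1-m^{-c^2+o(1)}\big)^m.
\]
Thus $\max_{i\le m}G_i/\sqrt{2\log m}\to1$ in probability. The map $y\mapsto\max_iy_i$ is $1$-Lipschitz on $\mathbb R^m$, so \eqref{e:W} provides couplings for which $\E|\max_{i\le m}Y_i-\max_{i\le m}G_i|\to0$. Consequently
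\begin{equation}\label{e:max}
\frac{\max_{i\le m}Y_i}{\sqrt{2\log m}}\to1
\end{equation}
in probability, and hence almost surely along a subsequence.

By \eqref{e:grid} and \eqref{e:rv}, uniformly in $i\le m$,
\[
g(n_{2i}-n_{2i-1})\sqrt{2(1+\alpha)\log m}\sim\psi(n_{2i}),
\qquad\psi(n_{2i-1})=o(\psi(n_{2i})).
\]
The sequence $X_n/\psi(n)$ is almost surely bounded, by \eqref{e:upper}. So, almost surely and uniformly in $i\le m$,
\[
\frac{Y_i}{\sqrt{2(1+\alpha)\log m}}
=(1+o(1))\frac{X_{n_{2i}}-X_{n_{2i-1}}}{\psi(n_{2i})}
=\frac{X_{n_{2i}}}{\psi(n_{2i})}+o(1).
\]
Take the maximum over $i\le m$ and use \eqref{e:max} along the subsequence. As $n_{2i}\ge n_2\to\infty$, we find
\[
\limsup_{n\to\infty}\frac{X_n}{\psi(n)}\ge\frac1{\sqrt{1+\alpha}}\quad\text{a.s.}
\]
Letting $\alpha\downarrow0$ along a sequence completes the proof. \qed

\section{Proof connected to the application}\label{s:appl}

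We prove Theorem \ref{t:crit} by checking \eqref{e:g}, \eqref{e:M} and \eqref{e:W} for $g(n)=\|X_n\|_2$. As in \cite{APP}, the verification uses Malliavin calculus. Since \eqref{e:M} concerns only moments, the transport inequality for $W_\theta$, $\theta>1$, used there is no longer required.

We need four standard facts, for which we use the notation of \cite{NP}. Let $F=I_r(f)$ and $F'=I_r(f')$ be multiple integrals with symmetric kernels, and put $\Gamma(F,F')=\frac1r\langle DF,DF'\rangle$.
\begin{itemize}
\item[(i)] For $k\ge2$, $\E[F^k]=(k-1)\E[F^{k-2}\Gamma(F,F)]$. Moreover, $\Gamma(F,F)$ lies in the sum of the Wiener chaoses of order at most $2r-2$ \cite[Chapter 2]{NP}.
\item[(ii)] If $U$ lies in the sum of the chaoses of order at most $k$, then $\|U\|_p\le p^{k/2}\|U\|_2$ for $p\ge2$ (hypercontractivity, \cite[Chapter 5]{Jan}).
\item[(iii)] $\|\Gamma(F,F')-\E[FF']\|_2\le C_r\sum_{s=1}^{r-1}\big(\|f\otimes_sf\|+\|f'\otimes_sf'\|\big)$ \cite[Lemma 3.7]{NPR}.
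\item[(iv)] If $d\ge2$ and $F_1,\dots,F_d$ lie in the $r$th chaos, then \cite[Corollary 3.6]{NPR}
\[
W_1\big((F_1,\dots,F_d),\mathbf G_d\big)\le d\max_{i,j}\|\Gamma(F_i,F_j)-\delta_{ij}\|_2.
\]
\end{itemize}

\noindent\emph{Checking \eqref{e:g}.} The covariance $\rho(k)=\E[Z_0Z_k]$ is positive, and $\rho(k)\sim H(2H-1)|k|^{-1/r}$ as $|k|\to\infty$. Hence $\rho(k)\le C(1+|k|)^{-1/r}$ and
\begin{equation}\label{e:var}
g(n)^2=r!\sum_{|k|<n}(n-|k|)\rho(k)^r\sim\sigma^2n\log n.
\end{equation}

\noindent\emph{A contraction estimate.} Write $Z_k=I_1(e_k)$, so that $\Delta_{i,n}=I_r(f)$ with $f=g(n)^{-1}\sum_{k=i+1}^{i+n}e_k^{\otimes r}$. The following known bound is included with its proof:
\begin{equation}\label{e:contr}
\|f\otimes_sf\|\le\frac{C}{1+\log n},\qquad1\le s\le r-1.
\end{equation}
Expanding the norm gives
\[
\|f\otimes_sf\|^2=\frac1{g(n)^4}\sum_{k,l=1}^nT_{kl}T_{lk},
\qquad T_{kl}=\sum_{j=1}^n\rho(k-j)^s\rho(j-l)^{r-s}.
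\]
Let $h=1+|k-l|$. Each term of $T_{kl}$ with $|j-k|>2h$ is at most $C/|j-k|$, so these terms contribute at most $C\log(n/h)$. In the other terms, $1+|j-k|$ and $1+|j-l|$ are at most $3h$, and one of them is at least $h/2$. These terms contribute at most $C(h^{-s/r}h^{s/r}+h^{s/r-1}h^{1-s/r})\le C$. Therefore
\[
\sum_{k,l=1}^nT_{kl}T_{lk}\le Cn\sum_{h=1}^n\big(1+\log(n/h)\big)^2\le Cn^2,
\]
and \eqref{e:contr} follows from \eqref{e:var}.

\medskip

\noindent\emph{Checking \eqref{e:M}.} Let $F=\Delta_{i,n}$, let $p\ge2$ be even, and put $\eta=p\|\Gamma(F,F)-1\|_p$. By (i)--(iii) and \eqref{e:contr}, we have $\eta\le Cp^r/(1+\log n)$. For even $k$ with $2\le k\le p$, fact (i), H\"older's inequality and $\|F\|_k\ge1$ give
\[
\E[F^k]\le(k-1)\E[F^{k-2}]+\eta\|F\|_k^{k-2}\le(k-1)\E[F^{k-2}]+\eta\,\E[F^k].
\]
If $\eta\le\frac12$, iteration yields $\|F\|_p\le(1-\eta)^{-1/2}\|G\|_p\le\|G\|_p+\eta\sqrt p$. If $\eta>\frac12$, then (ii) yields $\|F\|_p\le p^{r/2}\le2\eta p^{r/2}$. So \eqref{e:M} holds with $\kappa=3r/2$.

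\medskip

\noindent\emph{Checking \eqref{e:W}.} Take $q=2$, fix $\alpha>0$, and put $\ell_i=n_{2i}-n_{2i-1}$. For large $m$ and $i<j\le m$, we have $x:=\ell_j/\ell_i\ge2^{m^\alpha}$. A sum of $\rho^r$ over $\ell$ consecutive integers is at most $C(1+\log\ell)$. By \eqref{e:var}, it follows that
\[
0\le\E[Y_iY_j]\le\frac{C\ell_i(1+\log\ell_j)}{g(\ell_i)g(\ell_j)}
\le C\sqrt{\frac{1+\log x}{x}}=O(m^{-1-\alpha}).
\]
Also $\E[Y_i^2]=1$, and $\log\ell_i\asymp m^{1+\alpha}$ by \eqref{e:grid}. Thus (iii) and \eqref{e:contr} give $\max_{i,j\le m}\|\Gamma(Y_i,Y_j)-\delta_{ij}\|_2=O(m^{-1-\alpha})$, and (iv) gives $W_1(\mathbf Y_{m,m},\mathbf G_m)=O(m^{-\alpha})$.

Theorem \ref{t:crit} now follows from Theorem \ref{t:main} and \eqref{e:var}. \qed

\end{document}
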